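# A uniform saddle-point formula for tensor product multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotic formula for the multiplicity of $V_\lambda$ in a tensor product $V_{\nu_1}\otimes\dots\otimes V_{\nu_N}$ of irreducible representations of a semisimple Lie algebra. The constant in the relative error depends only on the rank, so the $\nu_k$ may be distinct and arbitrarily large. For $V_\nu^{\otimes N}$ with $\nu$ regular, the relative error is $O(1/N)$ uniformly in $\nu$ and in all dominant $\lambda\le N\nu$. This includes the walls of the Weyl chamber, the boundary of the weight polytope, and all transition regions. The order $1/N$ is optimal for this formula.

## 1. Introduction

### 1.1 Previous results

Let $m_\lambda$ be the multiplicity of $V_\lambda$ in $V_{\nu_1}\otimes\dots\otimes V_{\nu_N}$. The pointwise asymptotics known to me as $N\to\infty$ keep the factors fixed.

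- Biane [B] treats $V_\nu^{\otimes N}$ for $|\lambda|=O(\sqrt N)$.
- Tate and Zelditch [TZ] treat regular $\nu$ and $\lambda=N\xi$, with $\xi$ fixed in the interior of the weight polytope. Their leading term vanishes on the walls. They raise two further problems: *rare events* near the boundary of the polytope, and *joint asymptotics* as $N,\nu\to\infty$.
- Postnova and Reshetikhin [PR1, Theorem 1] extend that formula to products of powers of finitely many fixed representations, for $\lambda$ in a regular direction. Their derivation is heuristic and refers to [TZ] for the method of proof. The sequel [PR2] computes asymptotics for nongeneric highest weights as well, and [PRS] treats character measures with a nongeneric parameter. I have seen only the abstracts of these two sequels, and I claim no novelty for leading terms along fixed rays with fixed factors.
- Nazarov and Chizhikova [NC] treat the spinor representation of $\mathfrak{so}_{2n+1}$ at bounded distance from the top weight.
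- For $\mathfrak{sl}_2$ and fixed $\nu$, Mendonça obtained relative error $O(1/N)$ uniformly away from the boundary; see [BM]. For weight multiplicities, Trojan's theorem on lattice walks with a fixed step distribution [T] is uniform on a region approaching the boundary. It requires at least that the distance to the boundary be much larger than $\sqrt N$.

### 1.2 The main theorem

Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $r$. Denote its simple roots by $\alpha_i$, its fundamental weights by $\omega_i$, its Weyl group by $W$, and the number of positive roots by $L$. Put $\rho=\sum\omega_i$ and $\nu[i]=\nu(\alpha_i^\vee)$. On the Cartan subalgebra we use the coordinates $z_i=\alpha_i(z)$, and we write $q_i=e^{-z_i}$ and $q^\beta=e^{-\beta(z)}$. Let
$$\chi_\nu(z)=\operatorname{tr}_{V_\nu}e^z,\qquad F_\nu(z)=e^{-\nu(z)}\chi_\nu(z).$$
Then $F_\nu$ is a polynomial in $q$ with nonnegative coefficients and constant term $1$.

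Let $\nu_1,\dots,\nu_N$ be any dominant integral weights. The only candidates for constituents are the dominant weights
$$\lambda=\nu_1+\dots+\nu_N-\sum_i n_i\alpha_i,\qquad n_i\in\mathbb Z_{\ge0}.$$
For these we write $\lambda\le\sum\nu_k$. By Weyl's character formula,
$$m_\lambda=[q^n]\ \prod_{\alpha>0}(1-q^\alpha)\prod_{k=1}^NF_{\nu_k}.\tag{1}$$

If $n_i=0$, we may set $q_i=0$ in (1). This gives the same problem for the Dynkin diagram with node $i$ deleted. **We always delete such nodes first, so that all $n_i\ge1$.** If no node remains, then $m_\lambda=1$ and we put $\mathcal A_\lambda=1$ below.

Add an auxiliary factor $\nu_0=\rho$ and set
$$\Psi(z)=e^{-(\lambda+\rho)(z)}\prod_{k=0}^N\chi_{\nu_k}(z)=e^{n\cdot z}\prod_{k=0}^NF_{\nu_k}(z).$$
This function has a unique minimum point $x$ on $\mathbb R^r$, and all $x_i>0$ (§4.1). Let $H^{(k)}$ be the Hessian matrix of $\log\chi_{\nu_k}$ at $x$, and let $H=\sum_{k=0}^NH^{(k)}$. Define
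$$\mathcal A_\lambda=\frac{\Psi(x)}{\sqrt{\det H}}\ \prod_{\alpha>0}\tanh\frac{\alpha(x)}2\ \prod_{i}\frac{n_i^{\,n_i+1/2}e^{-n_i}}{n_i!},
\qquad
\varepsilon=\max_{0\le k\le N}\ \max_i\frac{H^{(k)}_{ii}}{H_{ii}}.$$
Thus $\varepsilon$ is the largest share of a variance carried by a single factor. Finally put
$$M_i=\frac{\sum_{k\ge1}\nu_k[i]^2}{\max_{k\ge1}\nu_k[i]^2}\quad\text{if }\sum_{k\ge1}\nu_k[i]>0,\qquad M_i=n_i\quad\text{otherwise}.$$

**Theorem 1.** *There are constants $\varepsilon_0,C>0$, depending only on $r$, such that the following hold for all $N$, all $\nu_1,\dots,\nu_N$ and all $\lambda$ as above.*

(a) *If $\varepsilon\le\varepsilon_0$, then $|m_\lambda/\mathcal A_\lambda-1|\le C\varepsilon$.*

(b) *We always have $\varepsilon\le C/\min_iM_i$.*

### 1.3 What is new

**Corollary 2.** *Consider $\bigotimes_aV_{\mu_a}^{\otimes N_a}$, where the $\mu_a$ are any dominant integral weights whose sum is regular. If $N_*=\min_aN_a\ge N_0(r)$, then*
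$$|m_\lambda/\mathcal A_\lambda-1|\le C(r)/N_*\qquad\text{for every dominant }\lambda\le\textstyle\sum_aN_a\mu_a .$$
*In particular, every such $V_\lambda$ occurs. Without regularity, the same holds with $N_*$ replaced by the minimum of $N_*$ and the nonzero $n_i$ at nodes where $\sum_a\mu_a[i]=0$.*

This is immediate, since $M_i\ge N_*$ whenever $\sum_a\mu_a[i]>0$. It goes beyond the results of §1.1 in two ways.

1. It is uniform in the factors. This gives the joint asymptotics asked for in [TZ], with no relation required between $N$ and the size of $\nu$.
2. Under the regularity hypothesis of [TZ], one formula with one error bound covers every $\lambda$, including their rare events.

Here is a fully explicit case of the joint asymptotics. It needs no regularity.

**Corollary 3.** *Let $\mathfrak g$ be simple, with a fixed invariant inner product, and suppose $\sum\nu_k$ is a nonzero element of the root lattice. Put $c_k=(\nu_k,\nu_k+2\rho)$, $\tau=\sum c_k/\dim\mathfrak g$ and $\varepsilon_1=\max c_k/\sum c_k$, with $k$ running from $1$ to $N$. If $\varepsilon_1$ is small enough in terms of $\mathfrak g$, then*
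$$\dim\Big(\bigotimes_{k=1}^NV_{\nu_k}\Big)^{\mathfrak g}=\frac{\sqrt{\det((\alpha_i,\alpha_j))}\,\prod_{\alpha>0}(\rho,\alpha)}{(2\pi)^{r/2}}\cdot\frac{\prod_{k=1}^N\dim V_{\nu_k}}{\tau^{\dim\mathfrak g/2}}\,\big(1+O_{\mathfrak g}(\varepsilon_1)\big).$$

Section 5 proves this corollary and also recovers [PR1, Theorem 1].

### 1.4 Sharpness and scope

*The order $1/N$ cannot be improved.* Take $\mathfrak{sl}_2$ and $(\mathbb C^2)^{\otimes N}$. Then $m_\lambda=\binom Nn-\binom N{n-1}$ and $\Psi=q^{-n}(1+q)^{N+1}$. Direct substitution gives
$$m_\lambda/\mathcal A_\lambda=\gamma(N+1)/\gamma(N+1-n),\qquad \gamma(k)=k!\,e^kk^{-k-1/2}.$$
For $n=N/2$ this equals $1-\frac1{12N}+O(N^{-2})$.

*For singular weights, some condition on the $n_i$ is necessary.* The vector representation of $\mathfrak{so}_5$ has $F=1+q_1(1+q_2+q_2^2)+q_1^2q_2^2$. The coefficient of $q_1$ in the polynomial in (1) is $(N-1)(1-q_2^3)$. Hence $m_\lambda=0$ for $n=(1,1)$ and every $N$, while $\mathcal A_\lambda>0$. For powers of a singular weight, Corollary 2 therefore omits a boundary layer of bounded width, and I give no general formula there.

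### 1.5 Method

We use exponential tilting and steepest descent, as in [TZ]. Near walls we use the classical divisibility of anti-invariant functions by the product of the roots. Near the boundary we use a Poisson–Charlier type moment expansion. The main new ingredient is Proposition 5, which describes the tilted weight distribution of $V_\nu$ uniformly in $\nu$ and in the tilt.

Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $r$. The imaginary unit is $\mathrm i$.

## 2. Uniform estimates for one representation

Write $\preceq$ for coefficientwise inequality of polynomials in $q$.

**Lemma 4.** *Let $\nu,\kappa$ be dominant integral weights.*

(a) *If $\kappa-\beta$ is a weight of $V_\kappa$, then $q^\beta F_\nu\preceq F_{\nu+\kappa}$.*

(b) *Fix $j$ and put $D_\nu=F_\nu-F_{\nu-\omega_j}$ when $\nu[j]\ge1$. Then $0\preceq q_jD_\nu\preceq D_{\nu+\omega_j}$.*

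(c) *For $x\in[0,\infty)^r$, we have $F_\nu(x)\le F_{2\nu+\rho}(x)\le2^LF_\nu(2x)\le2^LF_\nu(x)$.*

*Proof.* Let $\mathbf G$ be the simply connected group with Lie algebra $\mathfrak g$, and let $\mathbf U$ be a maximal unipotent subgroup. We use the standard fact that $\mathcal R=\mathbb C[\mathbf G]^{\mathbf U}\cong\bigoplus_\nu V_\nu$ is a unique factorization domain graded by the dominant weights. (The ring $\mathbb C[\mathbf G]$ is factorial [P], and invariants of a connected group without nontrivial characters inherit this property [PV].)

Multiplication by a nonzero vector of weight $\kappa-\beta$ in $V_\kappa$ is injective. This gives (a).

A highest weight vector $p\in V_{\omega_j}$ is irreducible in $\mathcal R$, because factors of a homogeneous element are homogeneous and $\omega_j$ is not a sum of two nonzero dominant weights. So $\mathcal R/(p)$ is a domain. Its component of degree $\nu$ has character $e^\nu D_\nu$. Multiplication by a vector of weight $\omega_j-\alpha_j$ in $V_{\omega_j}$ gives (b).

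Weyl's formula gives $F_{2\nu+\rho}(z)=F_\rho(z)F_\nu(2z)$ and $F_\rho=\prod_{\alpha>0}(1+q^\alpha)$. Together with (a) for $\beta=0$, this gives (c). ∎

For nodes $j,i$ in the same component of the Dynkin diagram, let $\beta_{ji}$ be the sum of the simple roots on the path from $j$ to $i$, endpoints included. Then $\omega_j-\beta_{ji}$ is a weight of $V_{\omega_j}$, since at each step along the path the current weight is positive on the next simple coroot.

For $x\in[0,\infty)^r$ define, with the convention $1/0=\infty$,
$$d_i=d_i(\nu,x)=\max_j\ \min\Big(\nu[j],\ \frac1{e^{\beta_{ji}(x)}-1}\Big),\qquad v_i=d_i(1+d_i).\tag{2}$$
Let $Y$ be the random vector in $\mathbb Z_{\ge0}^r$ defined by $\mathbb E\,e^{-u\cdot Y}=F_\nu(x+u)/F_\nu(x)$. The next result says that $Y_i$ behaves like a geometric variable of mean $d_i$.

**Proposition 5.** *Uniformly in $\nu$ and $x\in[0,\infty)^r$:*

(a) $\mathbb E\exp\big(cY_i/(1+d_i)\big)-1\le Cd_i/(1+d_i)$.

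(b) $|F_\nu(x+\mathrm i\theta)/F_\nu(x)|^2\le(1+cv_i\theta_i^2)^{-1}$ *for every $i$ and every $\theta\in[-\pi,\pi]^r$.*

(c) $\mathbb EY_i\asymp d_i$, *and* $\operatorname{Cov}Y\asymp\operatorname{diag}(v_i)$ *as quadratic forms.*

*Proof of (a).* We first show that there is a constant $C_1$ with the following property.

> $(*)$ If $\mu=\nu-\sum y_l\alpha_l$ is a weight of $V_\nu$ and $y_i>0$, then there is a node $j$ with $\nu[j]\ge y_i/C_1$ such that $y_l\ge y_i/C_1$ for all $l$ on the path from $j$ to $i$.

Let $K$ be the connected component of $i$ in $\{l:y_l\ge y_i/C_1\}$. Put $\kappa=\nu-\sum_{l\notin K}y_l\alpha_l$. Then $0\le\kappa[j]\le\nu[j]+3ry_i/C_1$ for $j\in K$.

Let $w_K$ be the longest element of the Weyl group of $K$, and write $-w_K\alpha_j=\alpha_{j^*}$. Since $w_K\mu$ is a weight of $V_\nu$, the element
$$\kappa-w_K\mu=(\kappa-w_K\kappa)-\sum_{j\in K}y_j\alpha_{j^*}$$
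is a nonnegative combination of simple roots. Moreover, $\kappa-w_K\kappa$ depends linearly on $(\kappa[j])_{j\in K}$. Hence $y_i\le C_0\max_{j\in K}\kappa[j]$ for some $C_0=C_0(r)\ge1$. Taking $C_1=6rC_0$ proves $(*)$.

By $(*)$ we have $y_i\le C_1\nu[j]$ and $y_i\beta_{ji}(x)\le C_1\,x\cdot y$. Since $1/t\le1+1/(e^t-1)$, it follows that
$$Y_i\le C_1(1+d_i)(1+x\cdot Y).$$
Lemma 4(c) gives $\mathbb Ee^{x\cdot Y/2}=F_\nu(x/2)/F_\nu(x)\le2^L$. This proves (a) whenever $d_i$ is bounded below.

Let $t=\min\{\beta_{ji}(x):\nu[j]\ge1\}$. If this set is empty, then $Y_i=0$. If $t\le r+1$, then $d_i\ge c$ and we are done. So assume $t>r+1$, in which case $e^{-t}\le d_i\le1$.

Put $x'_l=\min(x_l,1)$. Let $F^0$ be the sum of the terms of $F_\nu$ that involve no $q_l$ with $x_l\ge1$. Apply the Poincaré–Birkhoff–Witt theorem, placing on the left the negative root vectors whose support contains such an $l$. This gives
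$$F_\nu(x')\le(1-e^{-1})^{-L}F^0(x')\le CF_\nu(x).$$
If $y_i\ge1$, then $(*)$ gives
$$(x-x')\cdot y\ge\max(1,y_i/C_1)(t-r)\ge t-r-1+y_i/C_1.$$
Therefore
$$\mathbb E\big[e^{Y_i/C_1};\,Y_i\ge1\big]\le e^{r+1-t}F_\nu(x')/F_\nu(x)\le Cd_i,$$
which completes (a).

*Proof of (b).* Write $\phi=F_\nu(x+\mathrm i\theta)/F_\nu(x)$. We may assume $d=d_i>0$ and $\theta_i\ne0$. Let $j$ attain the maximum in (2). Choose $\beta\in\{\beta_{ji},\beta_{ji}-\alpha_i\}$ so that
$$\vartheta:=\operatorname{dist}(\beta(\theta),2\pi\mathbb Z)\ge|\theta_i|/2 .$$
Then $\omega_j-\beta$ is a weight of $V_{\omega_j}$, and $\nu[j]\ge\max(1,d)$. Both $e^{-\beta(x)}$ and $e^{-x_j}$ are at least $d/(1+d)$. Put $X=v_i\vartheta^2$.

Take $k=\max(1,\lfloor\min(d/2,1/\vartheta)\rfloor)$. Then $2k\le\nu[j]+1$, $k\vartheta\le\pi$, and $k\ge c\min(1+d,1/\vartheta)$. Also $b:=e^{-k\beta(x)}\ge cd/(1+d)$. Lemma 4(a),(c) give
$$\tfrac12(1+q^{k\beta})F_{\nu-k\omega_j}\preceq F_\nu,\qquad
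F_{\nu-k\omega_j}(x)\ge2^{-L}F_{2\nu-2k\omega_j+\rho}(x)\ge2^{-L}F_\nu(x).$$
Consequently
$$1-|\phi|\ge c\big(1+b-|1+be^{\mathrm ik\vartheta}|\big)\ge cb(k\vartheta)^2\ge c\min\Big(X,\frac d{1+d}\Big)\ge c\min(X,1).\tag{3}$$
The last step uses $X\le2\pi^2d$ when $d<1$. This proves (b) when $X$ is bounded.

If $X$ is large, then $d\ge1$. By Lemma 4(b), $D_{\nu+s\omega_j}(x)\ge e^{-1}D_\nu(x)$ for integers $0\le s\le d$. The sum over these $s$ telescopes and is at most $F_{2\nu+\rho}(x)$. Hence $D_\nu(x)\le CF_\nu(x)/d$. Now write
$$(1-q^\beta)F_\nu=(F_\nu-q^\beta F_{\nu-\omega_j})-q^\beta D_\nu .$$
The right side is a difference of two polynomials with nonnegative coefficients. At $x+\mathrm i\theta$ its modulus is therefore at most
$$2D_\nu(x)+(1-e^{-\beta(x)})F_\nu(x)\le CF_\nu(x)/d.$$
At the same point $|1-q^\beta|\ge c\vartheta$. So $|\phi|^2\le C/X$, which proves (b) for large $X$.

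*Proof of (c).* Part (a) gives $\mathbb EY_i^p\le Cd_i(1+d_i)^{p-1}$ for $p=1,2,3$, and hence both upper bounds. Letting $\theta\to0$ in (b) gives the lower bound for the covariance. Finally, if $d_i>0$, then $\mathbb EY_i\ge(\mathbb EY_i^2)^2/\mathbb EY_i^3\ge cd_i$. ∎

## 3. Two analytic lemmas

The first lemma handles directions in which $\lambda$ is close to the boundary of the polytope. Its error is $O(1/M)$ even when the $n_i$ are bounded.

**Lemma 6.** *For $p\ge1$ and $A\ge1$ there is $\eta_0>0$ with the following property. Let $f,a$ be holomorphic on $\{w\in\mathbb C^p:\max|w_i|<1/A\}$, with $|f|\le A$ and $|a|\le1$. Let $1\le n_i\le\eta_0M$ be integers. Suppose $w^*$ satisfies $Mw_i^*\partial_if(w^*)=n_i$ and $|w_i^*|\le2n_i/M$. Put*
$$B_{ij}=Mw_i^*w_j^*\,\partial_i\partial_jf(w^*)/\sqrt{n_in_j}.$$
*Then*
$$[w^n]\,ae^{Mf}=\frac{e^{Mf(w^*)}}{(w^*)^n}\prod_i\frac{n_i^{n_i}e^{-n_i}}{n_i!}\left(\frac{a(w^*)}{\sqrt{\det(1+B)}}+O_{p,A}(1/M)\right).$$

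*Proof.* Here $C$ depends on $p$ and $A$ but not on $\eta_0$.

For an integer $n\ge1$, consider the complex measure
$$d\mu_n=\frac{n!}{n^n}\exp(ne^{\mathrm i\theta}-\mathrm in\theta)\frac{d\theta}{2\pi}$$
on the circle. It has total mass $1$. Put $t=\sqrt n(e^{\mathrm i\theta}-1)$. Then $|d\mu_n|\le C\sqrt n\,e^{-|t|^2/2}d\theta$, so
$$\int e^{|t|^2/4}|d\mu_n|\le C.\tag{4}$$

Integration by parts gives $\int t^kd\mu_n=P_k(n^{-1/2})$, where
$$P_0=1,\qquad P_1=0,\qquad P_{k+1}(s)=-k\big(P_{k-1}(s)+sP_k(s)\big).$$
Thus $P_k$ has the parity of $k$, and $P_k(0)=\mathbb E(\mathrm iZ)^k$ for a standard Gaussian $Z$. For $k\ge1$, let $\bar k\in\{1,2\}$ have the parity of $k$. We claim that
$$|P_k(n^{-1/2})-P_k(0)|\le(Ck)^{k/2}n^{-\bar k/2}.\tag{5}$$
For $n<k$ this follows from (4). For complex $|s|\le k^{-1/2}$, induction gives $|P_j(s)|\le(2\sqrt k)^j$ for $j\le k$. The function $P_k(s)-P_k(0)$ vanishes to order at least $\bar k$ at $0$, so the Schwarz lemma gives (5) for $n\ge k$.

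Now apply Cauchy's formula on the torus $w_i=w_i^*e^{\mathrm i\theta_i}$. There $w=w^*+M^{-1/2}u$, where
$$u_i=\tau_it_i,\qquad\tau_i=w_i^*\sqrt{M/n_i},\qquad|\tau_i|\le2\sqrt{n_i/M}\le2\sqrt{\eta_0}.$$
The coefficient $[w^n]\,ae^{Mf}$ equals the prefactor in the statement times $\int ae^{M\psi}d\mu$. Here $\mu=\bigotimes\mu_{n_i}$, and $\psi$ is $f$ minus its first-order Taylor polynomial at $w^*$. Taylor's theorem gives
$$ae^{M\psi}=e^{Q(u)}\big(a(w^*)+M^{-1/2}Q_1(u)\big)+O\big(M^{-1}e^{C|u|^2}\big),$$
where $Q(u)=\frac12f''(w^*)(u,u)$ and $Q_1$ is an odd polynomial of degree at most $3$ with bounded coefficients. For small $\eta_0$, the remainder integrates to $O(1/M)$ by (4).

We compare the integral of a monomial $u^k=\prod u_i^{k_i}$ with the Gaussian moment $\mathbb E\prod(\mathrm i\tau_iZ_i)^{k_i}$, where the $Z_i$ are independent standard Gaussians. In one variable, both moments are at most $(C\eta_0k_i)^{k_i/2}$ in modulus. By (5), for $k_i\ge1$ they differ by at most $(C\eta_0k_i)^{k_i/2}(\eta_0M)^{-\bar k_i/2}$.

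Odd Gaussian moments vanish, and a monomial of even degree has either no odd exponent or at least two. So for $u^k$ the difference is at most
$$C\prod_i(C\eta_0k_i)^{k_i/2}\times\begin{cases}(\eta_0M)^{-1}&\text{in even degree},\\(\eta_0M)^{-1/2}&\text{in odd degree}.\end{cases}$$

By Cauchy's estimates, the Taylor coefficients of $e^Q$ and $Q_1e^Q$ are at most $C\prod(C/k_i)^{k_i/2}$ in modulus. For small $\eta_0$ we can therefore sum over $k$. We obtain $\int Q_1e^Qd\mu=O(M^{-1/2})$ and
$$\int e^Qd\mu=\mathbb E\,e^{-Z^TBZ/2}+O(1/M)=\det(1+B)^{-1/2}+O(1/M).\qquad∎$$

The second lemma handles the walls. Its error term carries the factor $\Pi(y)$, however small that is.

**Lemma 7.** *Let $\Gamma$ be a finite reflection group on Euclidean $\mathbb R^p$, where $p\le r$, with at most $L$ mirrors. Let $\Pi$ be the product of linear forms defining the mirrors. Let $h,b$ be holomorphic on the complex ball $|z|<1/A$, with $|h|\le A$ and $|b|\le1$. Assume that:*

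- *$b$ is $\Gamma$-invariant, and $h\circ g-h$ is linear for each $g\in\Gamma$;*
- *$h''(0)$ is real and at least $1/A$ as a quadratic form.*

*Put $h_y(z)=h(z)-h(y)-h'(y)(z-y)$. For every $0<\delta\le\delta_0(r,A)$ there is $\zeta_0=\zeta_0(r,A,\delta)>0$ such that, for $|y|\le\zeta_0$ and $M\ge1$,*
$$\int_{|\theta|\le\delta}(\Pi be^{Mh_y})(\mathrm i\theta)\,d\theta=\Big(\frac{2\pi}M\Big)^{p/2}\Pi(y)\left(\frac{b(y)}{\sqrt{\det h''(y)}}+O_{r,A,\delta}(1/M)\right).$$

*Proof.* Normalize the linear forms to have norm $1$, and call the integral $I(y)$. For small $\delta$, Taylor's theorem gives
$$\operatorname{Re}h_y(y+\mathrm i\theta)\le-|\theta|^2/(4A)$$
for complex $|y|\le\delta$ and real $|\theta|\le\delta$. Choose $\zeta_0\le\delta/2$ so small that $\operatorname{Re}h_y(ty+\mathrm i\theta)\le-\delta^2/(8A)$ whenever $|y|\le2\zeta_0$, $|\theta|=\delta$ and $0\le t\le1$.

Replace $\mathrm i\theta$ by $ty+\mathrm i\theta$ in the integral. By the divergence theorem, its derivative in $t$ is an integral over $|\theta|=\delta$, and hence is $O(e^{-cM})$. At $t=1$ substitute $\theta=M^{-1/2}\xi$. The integrand becomes
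$$e^{-h''(y)(\xi,\xi)/2}\big(\Pi(y)b(y)+M^{-1/2}Q_1(\xi)\big)+O(M^{-1}e^{-c|\xi|^2}),$$
where $Q_1$ is odd and contributes nothing. Thus
$$D(y)=(M/2\pi)^{p/2}I(y)-\Pi(y)b(y)/\sqrt{\det h''(y)}$$
is holomorphic and $O(1/M)$ on the complex ball $|y|<2\zeta_0$.

Since $h_{gy}(gz)=h_y(z)$, we have $D(gy)=\det(g)D(y)$. So $D$ vanishes on every mirror. Divide by the linear forms one at a time, each time using Cauchy's estimate on a slightly smaller ball. This gives $D/\Pi=O(1/M)$ on $|y|\le\zeta_0$. ∎

## 4. Proof of Theorem 1

### 4.1 The saddle point, and part (b)

The function $\log\Psi$ is strictly convex on $\mathbb R^r$, because each $\log\chi_{\nu_k}$ is convex and $\log\chi_\rho=\sum_{\alpha>0}\log(2\cosh\frac\alpha2)$ is strictly convex. For dominant $z$ and $g\in W$, we have $\Psi(gz)\ge\Psi(z)\ge e^{n\cdot z}$. So $\Psi$ has a unique minimum point $x$, and $x$ is dominant. Invariance of characters under reflections gives
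$$\partial_{\alpha^\vee}\log\Psi=-(\lambda+\rho)(\alpha^\vee)\ne0\qquad\text{on the wall }\alpha=0.\tag{6}$$
Hence all $x_i>0$.

Put $d_{ki}=d_i(\nu_k,x)$, $v_{ki}=d_{ki}(1+d_{ki})$ and $\sigma_i^2=\sum_{k=0}^Nv_{ki}$. The equation $\nabla\log\Psi(x)=0$ and Proposition 5(c) give
$$n_i\asymp\sum_{k=0}^Nd_{ki},\qquad H^{(k)}_{ii}\asymp v_{ki},\qquad H\asymp\operatorname{diag}(\sigma_i^2).\tag{7}$$

To prove (b), first let $k\ge1$ and $d_{ki}>0$, and let $j$ attain the maximum in (2). Put $s=1/(e^{\beta_{ji}(x)}-1)$ and $\psi(a)=\min(a,s)(1+\min(a,s))$. Then $\psi$ is nondecreasing and $\psi(a)/a^2$ is nonincreasing. Hence
$$\sigma_i^2\ge\sum_{l\ge1}\psi(\nu_l[j])\ge M_j\,\psi\big(\max_{l\ge1}\nu_l[j]\big)\ge M_jv_{ki}.$$

For $k=0$ we have $d_{0i}=\min(1,1/(e^{x_i}-1))$. If $\nu_l[i]\ge1$ for some $l\ge1$, then $v_{0i}\le v_{li}$ and the previous case applies. Otherwise $v_{0i}\le2$ and $\sigma_i^2\ge cn_i=cM_i$. This proves (b).

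### 4.2 Part (a)

Put $M=1/\varepsilon$ and $s_i=\max(1,\sigma_i/\sqrt M)$. By (7), we have $v_{ki}\le C\sigma_i^2/M$ and $\sigma_i^2\le C(1+\max_kd_{ki})n_i$. Therefore
$$1+d_{ki}\le Cs_i,\qquad d_{ki}\le Cn_i/M\qquad(0\le k\le N).\tag{8}$$

We choose small constants $R,\eta,\delta,\zeta$ in this order, and then take $M$ large. Constants may depend on the parameters already fixed, but dependence on $\zeta$ is always displayed.

Split the nodes into
$$P=\{i:n_i\le\eta M\},\qquad G=\{i:n_i>\eta M\}.$$
For small $\eta$, (7) and (8) give $s_i=1$ on $P$. On $G$ they give $\sigma_i^2\ge c\eta Ms_i^2$. For $u\in\mathbb C^G$ put $\|u\|^2=\sum_{i\in G}s_i^2|u_i|^2$. If $P$ or $G$ is empty, the corresponding integration below is omitted.

**Step 1: analytic continuation.** For $i\in P$ use the variable $w_i=(n_i/M)e^{x_i-z_i}$. Let
$$\Omega=\{(z_G,w):\ \|z_G-x_G\|<R,\ |w_i|<R\ \text{for } i\in P\}.$$
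Assume $\eta\le R/2$. We claim that, for small $R$,
$$\Psi(z)=\Psi(x)\,e^{Mf(z_G,w)}\prod_{i\in P}\Big(\frac{n_i}{Mw_i}\Big)^{n_i},\tag{9}$$
where $f$ is holomorphic on $\Omega$, real at real points, and bounded independently of $\eta$. We also claim that $|F_\rho|\ge\frac12$ on $\Omega$.

For $i\in P$ put $t_i=RM/n_i\ge1$ and $\hat x_i=x_i-\log t_i$, and put $\hat x_G=x_G$. By (8), $t_id_{ki}\le CR$. In particular $e^{-\hat x_i}\le t_id_{0i}\le\frac12$ for $i\in P$, so $\hat x$ is dominant. Hats will denote quantities evaluated at $\hat x$.

Set $e_k=2\sum_{l\in P}t_ld_{kl}$. Then $e_k\le CR$ and $\sum_ke_k\le CRM$. We also have
$$\hat d_{ki}\le d_{ki}+e_k.$$
Indeed, a term of (2) whose path avoids $P$ is unchanged. If the path from $j$ to $i$ first meets $P$ at $l$, and $\nu_k[j]\ge1$, then
$$e^{-\beta_{ji}(\hat x)}\le t_le^{-\beta_{jl}(x)}\le t_ld_{kl}\le\tfrac12,$$
so that term is at most $e_k$. It follows that
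$$1+\hat d_{ki}\le Cs_i,\qquad\sum_k\hat v_{ki}\le CMs_i^2,\qquad\hat d_{ki}\le2e_k\ \text{ for }i\in P.$$

Write $u=z_G-x_G$, and let $Y$ be the random vector of §2 for $(\nu_k,\hat x)$. Then
$$F_{\nu_k}(z)/F_{\nu_k}(\hat x)=\mathbb E\big[(w/R)^{Y_P}e^{-u\cdot Y_G}\big].$$
On $\Omega$, removing the factor $(w/R)^{Y_P}$ changes the integrand by at most $3\cdot\mathbf 1_{Y_P\ne0}+|e^{-u\cdot Y_G}-1|^2$. So the integrand differs from $1-u\cdot Y_G$ by at most
$$3\cdot\mathbf 1_{Y_P\ne0}+C\sum_{i\in G}(RY_i/s_i)^2e^{2rRY_i/s_i}.$$
For small $R$, Proposition 5(a) now gives
$$\frac{F_{\nu_k}(z)}{F_{\nu_k}(\hat x)}=1-u\cdot\mathbb EY_G+O(\gamma_k),\qquad\gamma_k=e_k+R^2\sum_{i\in G}\frac{\hat v_{ki}}{s_i^2}.$$
Moreover $|u\cdot\mathbb EY_G|^2\le C\gamma_k$, $\gamma_k\le CR$ and $\sum_k\gamma_k\le CM$.

Fix $R$ so that all these ratios lie within $\frac12$ of $1$. Then $|F_\rho|\ge\frac12$ on $\Omega$. Summing logarithms gives (9), with $f$ equal to an affine function of $z_G$ plus $O(1)$. At the point $p_*=(x_G,n_P/M)$, which corresponds to $x$, we have
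$$f=0,\qquad\partial_{z_G}f=0,\qquad\partial_{w_i}f=1.$$
Cauchy's estimate then shows that the affine part is bounded too. This proves the claims.

**Step 2: the critical point in $w$.** There is $R_1>0$ such that, for small $\eta$, we have $|\partial_{w_i}f-1|\le\frac12$ whenever $\|z_G-x_G\|<R_1$ and $\max|w_i|\le4\eta$. The map
$$w\mapsto\big(n_i/(M\partial_{w_i}f)\big)_{i\in P}$$
sends this polydisc into itself and has derivative $O(\eta)$. So it has a unique fixed point $w^*(z_G)$. This point is holomorphic in $z_G$ and satisfies $|w_i^*|\le2n_i/M$. It is the only critical point of $\Psi(z_G,\cdot)$ in the polydisc. Fix $\eta$ small enough for this and for Lemma 6.

The critical value is $\Psi(x)e^{Mh(z_G)}$, where
$$h=f(z_G,w^*)+\sum_{i\in P}\frac{n_i}M\log\partial_{w_i}f(z_G,w^*).$$
The function $h$ is holomorphic, bounded, and real at real points. Both $h$ and $h'$ vanish at $x_G$. Implicit differentiation gives
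$$Mh''(x_G)=H_{GG}-H_{GP}H_{PP}^{-1}H_{PG}.$$
By (7) and the standard properties of this Schur complement,
$$\det H=\det H_{PP}\cdot\det\big(Mh''(x_G)\big),\qquad h''(x_G)(u,u)\ge c\|u\|^2\quad(u\in\mathbb R^G).\tag{10}$$

**Step 3: the nearby walls.** Let $J=\{j\in G:s_jx_j\le\zeta\}$. For small $\zeta$,
$$s_l\le2s_j\qquad\text{whenever }j\in J\text{ and }l\text{ is adjacent to }j.\tag{11}$$
To see this, suppose $d_{kl}>0$. For every node $a$ in the same component, $\beta_{aj}(x)\le\beta_{al}(x)+x_j$. So (2) gives $1+1/d_{kj}\le e^{x_j}(1+1/d_{kl})$. By (8),
$$\frac1{d_{kl}}\ge\frac{1-x_j(1+d_{kj})}{d_{kj}}\ge\frac1{2d_{kj}}.$$
Thus $v_{kl}\le4v_{kj}$ for all $k$, which proves (11).

Let $W_J$ be the Weyl group of $J$, let $\Phi_J^+$ be its positive roots, and put $\Pi=\prod_{\alpha\in\Phi_J^+}\alpha$. The reflection at $j\in J$ acts on $\mathbb C^G$ by $z_l\mapsto z_l-\alpha_l(\alpha_j^\vee)z_j$. By (11), all elements of $W_J$ have bounded operator norm for $\|\cdot\|$. Averaging gives a $W_J$-invariant Euclidean norm $|\cdot|_*\asymp\|\cdot\|$.

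Let $x^0$ be obtained from $x$ by setting the coordinates in $J$ to zero. It is fixed by $W_J$, and $\|x_G-x_G^0\|\le\sqrt r\,\zeta$.

Put $T(z)=\prod_{\alpha>0}\tanh(\alpha(z)/2)=F_\rho^{-1}\prod_{\alpha>0}(1-q^\alpha)$. We claim that, whenever all $\operatorname{Re}z_i\ge-1$,
$$\prod_{\alpha>0}|1-e^{-\alpha(z)}|\le C_\zeta\,T(x)\frac{|\Pi(z)|}{\Pi(x)}\big(1+\|z_G-x_G\|\big)^L.\tag{12}$$
We compare each factor with its value at $x$.

- If $\alpha\in\Phi_J^+$, then $|1-e^{-\alpha(z)}|\le C|\alpha(z)|$ and $1-e^{-\alpha(x)}\ge c\alpha(x)$.
- If the support of $\alpha$ meets $P$, then $|1-e^{-\alpha(z)}|\le C$ and $1-e^{-\alpha(x)}\ge\frac12$.
- Otherwise the support is a connected subset of $G$ not contained in $J$. From any node $i$ of the support, walk inside it to the first node $l\notin J$. By (11), $1/s_i\le2^r/s_l\le2^rx_l/\zeta$. Also $1/s_i\le1$. Hence $1/s_i\le C_\zeta(1-e^{-\alpha(x)})$, and
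$$|e^{-\alpha(z)}-e^{-\alpha(x)}|\le C|\alpha(z-x)|\le C_\zeta\|z_G-x_G\|\,(1-e^{-\alpha(x)}).$$

This proves (12). Together with Step 1, it shows that
$$a=\frac{T(z)\,\Pi(x)}{T(x)\,\Pi(z)}$$
is holomorphic on $\Omega$, with $|a|\le C_\zeta$ and $a(p_*)=1$.

**Step 4: extracting the coefficient in $w$.** By (1), $m_\lambda$ is the constant term of the Laurent polynomial $T\Psi$. Let $\Theta(z_G)$ be its constant term with respect to $q_P$. Then
$$m_\lambda=(2\pi)^{-|G|}\int_{[-\pi,\pi]^G}\Theta(x_G^0+\mathrm i\theta)\,d\theta.\tag{13}$$

For $g\in W_J$ put $\ell_g(z)=(\lambda+\rho)(z-gz)$. This is an integral linear form in $z_J$. Characters are invariant, $T$ is anti-invariant, and $g$ preserves degrees in $q_P$. Therefore
$$\Psi(gz)=e^{\ell_g(z)}\Psi(z),\qquad\Theta(gz_G)=\det(g)\,e^{\ell_g(z)}\Theta(z_G).\tag{14}$$

The element $g$ multiplies each $w_i$ by the exponential of a linear form in $z_J$ with bounded coefficients. Choose a complex ball $U=\{|z_G-x_G^0|_*<R_2\}$, with $R_2$ independent of $\zeta$, on which these multipliers have modulus at most $2$ and $\|z_G-x_G\|<R_1$. By the uniqueness in Step 2, $g$ maps the critical point over $z_G\in U$ to the one over $gz_G$. Hence $h\circ g-h=\ell_g/M$ on $U$. The branch of the logarithm is determined by evaluating at $x_G^0$.

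Apply Lemma 6 to $f(z_G,\cdot)$ and $a(z_G,\cdot)/C_\zeta$. For $z_G\in U$ we obtain
$$\Theta(z_G)=\Psi(x)T(x)\,\frac{\Pi(z)}{\Pi(x)}\,e^{Mh(z_G)}\,b(z_G)\prod_{i\in P}\frac{n_i^{n_i}e^{-n_i}}{n_i!},\tag{15}$$
where $b$ is holomorphic and $|b|\le C_\zeta$. By (14), $b$ is $W_J$-invariant.

At $x_G$, the matrix $B$ of Lemma 6 is $O(\eta)$. Differentiating (9) gives $H_{ij}=\sqrt{n_in_j}\,(1+B)_{ij}$ for $i,j\in P$. Therefore
$$b(x_G)=\Big(\frac{\prod_{i\in P}n_i}{\det H_{PP}}\Big)^{1/2}+O_\zeta(1/M),\tag{16}$$
and the main term here is $\asymp1$.

**Step 5: the central part of (13).** For small $\zeta$, the lower bound in (10) also holds at $x_G^0$, with a smaller constant. So Lemma 7 applies on $U$ to $h$ and $b/C_\zeta$, with origin $x_G^0$ and with $A$ independent of $\zeta$.

Fix $\delta\le\delta_0$ such that $\mathcal B=\{\theta\in\mathbb R^G:|\theta|_*\le\delta\}$ lies in $(-\pi,\pi)^G$. For small $\zeta$ we may take $y=x_G-x_G^0$ in the lemma. For this choice the subtracted affine function is zero, since $h$ and $h'$ vanish at $x_G$. By (10), (15) and (16), the contribution of $\mathcal B$ to (13) is
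$$\frac{\Psi(x)T(x)}{(2\pi)^{|G|/2}\sqrt{\det H}}\prod_{i\in P}\frac{n_i^{n_i+1/2}e^{-n_i}}{n_i!}\,\big(1+O_\zeta(1/M)\big).$$
Since $n_i>\eta M$ on $G$, Stirling's formula shows that this equals $\mathcal A_\lambda(1+O_\zeta(1/M))$.

**Step 6: the rest of (13).** We need a bound that keeps the factor $T(x)$, which can be arbitrarily small compared with $e^{-M}$.

By (9) and Cauchy's estimates, $|\partial_i\partial_l\log\Psi|\le CMs_is_l$ for all nodes $i,l$, at real points with $z_P=x_P$ and $\|z_G-x_G\|\le R/2$. It follows that
$$\Psi(x^0)\le e^{C\zeta^2M}\Psi(x),\qquad(\lambda+\rho)(\alpha_j^\vee)\le CMs_j^2x_j\quad(j\in J).\tag{17}$$
For the second inequality, follow $\partial_{\alpha_j^\vee}\log\Psi$ as the single coordinate $z_j$ moves from $x_j$ to $0$, and use (6) and (11).

The complement of $\mathcal B$ in the torus $(\mathbb R/2\pi\mathbb Z)^G$ is $W_J$-invariant. By (14), the integral over it is unchanged if we multiply the integrand by
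$$\Xi(\theta)=|W_J|^{-1}\sum_{g\in W_J}\det(g)\,e^{\mathrm i\ell_g(\theta)}.$$
Weyl's character and dimension formulas for the root system of $J$ give
$$|\Xi(\theta)|\le\prod_{\alpha\in\Phi_J^+}(\lambda+\rho)(\alpha^\vee)\,|\alpha(\theta)|.$$
By (11), the $s_j$ on the support of a root $\alpha\in\Phi_J^+$ are comparable. So (17) gives $(\lambda+\rho)(\alpha^\vee)\,\alpha(\theta)^2\le CM\alpha(x)\|\theta\|^2$. Hence
$$|\Xi(\theta)|\,|\Pi(\theta)|/\Pi(x)\le CM^L(1+\|\theta\|)^{2L}.\tag{18}$$

Next apply Proposition 5(b) at $x^0$, where the numbers (2) are at least as large as at $x$. Given $\theta\in[-\pi,\pi]^r$, choose $i\in G$ maximizing $s_i|\theta_i|$. We have $v_{ki}\le Cs_i^2$ and $\sum_{k\ge1}v_{ki}\ge\sigma_i^2/2\ge cMs_i^2$. Concavity of the logarithm then gives
$$\prod_{k=1}^N\frac{|F_{\nu_k}(x^0+\mathrm i\theta)|}{F_{\nu_k}(x^0)}\le\prod_{k=1}^N(1+cv_{ki}\theta_i^2)^{-1/2}\le(1+c\|\theta_G\|^2)^{-cM}.\tag{19}$$

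Bound $|\Theta|$ by the supremum of $|T\Psi|(x^0+\mathrm i\theta)$ over $\theta_P$. By (12) and (17)–(19), the remaining part of (13) has modulus at most
$$C_\zeta\Psi(x)T(x)M^Le^{C\zeta^2M}\int_{\|\theta\|\ge c\delta}(1+\|\theta\|)^{3L}(1+c\|\theta\|^2)^{-cM}d\theta.$$
For large $M$, this is at most
$$C_\zeta\Psi(x)T(x)\,M^Le^{(C\zeta^2-c\delta^2)M}\prod_{i\in G}s_i^{-1}.$$
On the other hand, (7) gives
$$\mathcal A_\lambda\ge c\,\Psi(x)T(x)\,M^{-r/2}\prod_{i\in G}s_i^{-1}.$$
Fix $\zeta$ small enough for the earlier steps and so that $C\zeta^2\le c\delta^2/2$. The remaining part of (13) is then $O(\mathcal A_\lambda/M)$. Together with Step 5, this proves Theorem 1. ∎

## 5. Explicit consequences

### 5.1 Proof of Corollary 3

Here $\lambda=0$, and constants may depend on $\mathfrak g$ and its inner product. Let $b=\max_{k\ge0}|\nu_k|$. Then $b\ge c$ and $b^2\asymp\varepsilon_1\tau$. Hence both $1/\tau$ and $b/\tau$ are $O(\varepsilon_1)$. The inverse Cartan matrix has positive entries, so
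$$n_i\ge c\sum_{k\ge1}|\nu_k|\ge c\tau/b\ge c/\varepsilon_1.$$

We use the standard identities $\operatorname{tr}_{V_\nu}z=0$ and $\operatorname{tr}_{V_\nu}z^2=(\nu,\nu+2\rho)(z,z)\dim V_\nu/\dim\mathfrak g$. For complex $|z|\le c/b$ they give
$$\log\Psi(z)=\log\Psi(0)-\rho(z)+\tfrac12\tau'(z,z)+O(\tau b|z|^3),\qquad\tau'=\tau+O(1).$$
By Cauchy's estimates this expansion may be differentiated. Convexity gives $|x|=O(1/\tau)$. The critical point equation then gives $x=\tau^{-1}(\rho+O(\varepsilon_1))$, where weights and Cartan elements are identified by the inner product.

Up to factors $1+O(\varepsilon_1)$, we therefore have
$$\Psi(x)=2^L\prod_{k\ge1}\dim V_{\nu_k},\qquad\det H=\frac{\tau^r}{\det((\alpha_i,\alpha_j))},\qquad\tanh\frac{\alpha(x)}2=\frac{(\rho,\alpha)}{2\tau}.$$
Also $H_{ii}\asymp\tau$ and $H^{(k)}_{ii}\le Cb^2$, so $\varepsilon\le C\varepsilon_1$. Theorem 1(a) and Stirling's formula finish the proof. ∎

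### 5.2 Fixed factors and a fixed ray

Let $\mathfrak g$ be simple. Fix nonzero dominant integral weights $\mu_1,\dots,\mu_m$, numbers $\tau_a>0$, and a dominant $\xi$ in the interior of the convex hull of $W\sum\tau_a\mu_a$. Let $N_a=t\tau_a$ and $\lambda=t\xi$. Here $t\to\infty$ through values for which the $N_a$ are integers and $\sum N_a\mu_a-\lambda$ lies in the root lattice.

Put $f=\sum\tau_a\log\chi_{\mu_a}$. Let $y$ be the minimum point of $f-\xi$, and let $S$ be the minimum value. Then
$$m_\lambda=\frac{e^{tS}\,(1+O(1/t))}{(2\pi t)^{r/2}\sqrt{\det f''(y)}}\prod_{\substack{\alpha>0\\ \xi(\alpha^\vee)>0}}(1-e^{-\alpha(y)})\prod_{\substack{\alpha>0\\ \xi(\alpha^\vee)=0}}\frac{2\rho(\alpha^\vee)}{t\,f''(y)(\alpha^\vee,\alpha^\vee)},\tag{20}$$
where the error constant now depends on the fixed data.

Indeed, all $n_i$ and $M_i$ are of order $t$, so Theorem 1 applies. Since $\log\Psi=t(f-\xi)+\log F_\rho$, we have
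$$x=y+O(1/t),\qquad H=tf''(y)+O(1),\qquad\Psi(x)=e^{tS}F_\rho(y)(1+O(1/t)).$$
If $\xi(\alpha^\vee)>0$, then $\alpha(y)>0$. If $\xi(\alpha^\vee)=0$, compare $\partial_{\alpha^\vee}\log\Psi$ at $x$ and at $x-\frac12\alpha(x)\alpha^\vee$. By (6),
$$\rho(\alpha^\vee)=\tfrac12\alpha(x)\big(tf''(y)(\alpha^\vee,\alpha^\vee)+O(1)\big).$$
Substituting into $\mathcal A_\lambda$ gives (20).

For regular $\xi$, formula (20) is Theorem 1 of [PR1], with their $\epsilon=1/t$ and $K=f''(y)^{-1}$. For singular $\xi$, compare [PR2].
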